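\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mX}{\mathcal{X}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\NN}{N}
\DeclareMathOperator{\PGL}{PGL}

\title{Non-extendable MRD codes via alternating forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Maximum Rank Distance (MRD) code is non-extendable if it is not a puncturing of a longer MRD code. Bartoli, Giannoni, Marino and Neri found the first infinite family of such codes below the maximum length, by showing that a certain $4$-dimensional subspace of $\F_{q^5}^2$ is maximally scattered for $q=3^{2h+1}$, $h>1$. We give a one-page proof of their theorem, valid for all $q\equiv\pm2\pmod 5$. It uses linear algebra and one double count, and needs no classification result, algebraic geometry or computer calculation. The same argument answers a question of these authors for extensions of odd degree, and gives non-extendable $[4,2,3]_{q^5/q}$ MRD codes for every $q$.
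\end{abstract}

\section{Introduction}

The study of rank-metric codes goes back to Delsarte \cite{Del} and Gabidulin \cite{Gab}. For $n\le m$, an $\F_{q^m}$-linear code of length $n$ and dimension $k$ has minimum rank distance at most $n-k+1$, and it is a \emph{Maximum Rank Distance (MRD) code} when equality holds. The usual way to obtain an MRD code of length $n<m$ is to puncture one of length $m$. This leads one to look for \emph{non-extendable} MRD codes, which do not come from any longer MRD code.

For $k=2$ the problem has a simple geometric form. MRD codes correspond to the scattered subspaces of $\F_{q^m}^2$ introduced by Blokhuis and Lavrauw \cite{BL}; see \cite{She,Ran}. The non-extendable ones correspond to scattered subspaces that are maximal under inclusion. An isolated example of dimension less than $m$ appears in \cite[Example 3.2]{Lav}. The first infinite family is due to Bartoli, Giannoni, Marino and Neri \cite[Theorem 3.12]{BGMN}, who proved that
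\begin{equation}\label{eq:U1}
U_1:=\{(x,\,x^q+x^{q^4}) : x\in\F_{q^5},\ \Tr_{q^5/q}(x)=0\}\le\F_{q^5}^2
\end{equation}
is maximally scattered when $q=3^{2h+1}$ and $h>1$.

Their proof starts from the work of Lia, Longobardi and Zanella \cite{LLZ}, which leaves four candidate families of maximum scattered linear sets in $\mathrm{PG}(1,q^5)$. It rules out the families one at a time, with the help of MAGMA and the Hasse--Weil bound. Longobardi and Pepe \cite{LP} have since shown that two of the four families have no scattered members. As anticipated in \cite{BGMN}, this removes the two hardest cases and the need for characteristic $3$. The resulting proof still rests on the whole classification, including its rational point arguments and a computer search for $q\le25$, and it still needs the eliminations for the other two families.

We prove the theorem directly, for every $q\equiv\pm2\pmod5$ (Theorem \ref{MainTh}). The idea is to look at the alternating form $\Tr_{q^5/q}(\det(u,v))$. It vanishes identically on $U_1$, so on a $5$-dimensional space containing $U_1$ its radical has dimension at least $3$. On a $5$-dimensional \emph{scattered} space, a double count shows that its radical has dimension $1$.

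Both tools have a history. The form $\Tr\circ\det$ is the one normally used to dualize linear sets of a projective line; see for instance \cite{CMP}. The double count is an $\F_q$-version of a familiar proof that quadratic APN functions in odd dimension are almost bent, a result of Carlet, Charpin and Zinoviev \cite{CCZ}; see \cite{Edel,GQ} for the underlying spaces of alternating forms. Our contribution is to turn this count into an obstruction to extending a scattered subspace.

Section \ref{Sec:Prelim} fixes the notation, and Section \ref{Sec:Main} contains the complete proof. Section \ref{Sec:Further}, on which that proof does not depend, gives two further applications.

\section{Preliminaries}\label{Sec:Prelim}

Throughout, $q$ is a prime power, $\Tr$ and $\NN$ are the trace and the norm from $\F_{q^m}$ to $\F_q$, and $\dim$ is the dimension over $\F_q$.

\subsection{Scattered subspaces}

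\begin{definition}
An $\F_q$-subspace $U\le\F_{q^m}^2$ is \textbf{scattered} if $\dim(U\cap\langle w\rangle_{\F_{q^m}})\le1$ for all $w\in\F_{q^m}^2$. It is \textbf{maximally scattered} if, in addition, no other scattered subspace contains it.
\end{definition}

Subspaces of a scattered subspace are scattered. The largest dimension of a scattered subspace of $\F_{q^m}^2$ is $m$ (see \cite{BL}), and those of dimension $m$ are called \textbf{maximum scattered}.

\subsection{Traces and alternating forms}

Let $\beta$ be an alternating bilinear form on a finite-dimensional $\F_q$-space $W$. Its \textbf{radical} is $\{w\in W:\beta(w,v)=0\text{ for all }v\in W\}$. A subspace $U$ is \textbf{totally isotropic} if $\beta$ vanishes on $U\times U$. We use three textbook facts, which hold in every characteristic.
\begin{enumerate}
\item[(F1)] $\Tr(z^q)=\Tr(z)$ for all $z\in\F_{q^m}$.
\item[(F2)] For $a\in\F_{q^m}^*$, the set $\{z:\Tr(az)=0\}$ is an $\F_q$-hyperplane of $\F_{q^m}$, and each hyperplane arises from exactly $q-1$ values of $a$.
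\item[(F3)] An alternating form has even rank. Hence its radical is nonzero if $\dim W$ is odd.
\end{enumerate}
For $u=(u_1,u_2)$ and $v=(v_1,v_2)$ in $\F_{q^m}^2$, write $\det(u,v):=u_1v_2-u_2v_1$. Each $a\in\F_{q^m}^*$ gives an alternating $\F_q$-bilinear form on $\F_{q^m}^2$, namely
$$\beta_a(u,v):=\Tr(a\det(u,v)).$$

\subsection{Rank-metric codes}

The following dictionary, for which see \cite{Ran} and \cite[Section 2.3]{BGMN}, serves only to restate the results in terms of codes. The \textbf{rank} of a word of $\F_{q^m}^n$ is the dimension of the $\F_q$-span of its entries. An $[n,k,d]_{q^m/q}$ \textbf{code} is a $k$-dimensional $\F_{q^m}$-subspace of $\F_{q^m}^n$ whose nonzero words have minimum rank $d$.

Let $U\le\F_{q^m}^2$ be scattered of dimension $n$, with $2\le n<m$. Let $G$ be a $2\times n$ matrix whose columns form an $\F_q$-basis of $U$, and let $\C_U$ be its row space. For $c\in\F_{q^m}^2\setminus\{0\}$, the word $cG$ has rank $n-\dim(U\cap c^\perp)$, so $\C_U$ is an $[n,2,n-1]_{q^m/q}$ MRD code. By the same formula, appending a column $v$ to $G$ gives an MRD code exactly when $v\notin U$ and $U+\langle v\rangle_{\F_q}$ is scattered. Thus $\C_U$ is non-extendable if and only if $U$ is maximally scattered.

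\section{A family of maximally scattered subspaces of $\F_{q^5}^2$}\label{Sec:Main}

We first check that the subspace $U_1$ in \eqref{eq:U1} is scattered. A criterion for a larger family is given in \cite[Proposition 3.6]{BGMN}; the case we need has a short direct proof.

\begin{proposition}\label{Prop:Scattered}
If $q\equiv\pm2\pmod5$, then $U_1$ is scattered of dimension $4$.
\end{proposition}

\begin{proof}
The subspace $U_1$ has dimension $4$ and meets $\langle(0,1)\rangle_{\F_{q^5}}$ trivially. Suppose that it meets $\langle(1,\mu)\rangle_{\F_{q^5}}$ in dimension at least $2$. Then at least $q^2$ elements $x$ of trace zero satisfy $x^q+x^{q^4}=\mu x$. This equation, its $q$-th power and its $q^4$-th power read
$$x^q+x^{q^4}=\mu x,\qquad x^{q^2}+x=\mu^qx^q,\qquad x+x^{q^3}=\mu^{q^4}x^{q^4}=\mu^{q^4}(\mu x-x^q).$$
The three left-hand sides add up to $\Tr(x)+x=x$. Therefore
$$(\mu^q-\mu^{q^4})\,x^q+(\mu^{q^4+1}+\mu-1)\,x=0.$$
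This polynomial in $x$ has more than $q$ roots, so both coefficients vanish. The first gives $\mu\in\F_{q^3}\cap\F_{q^5}=\F_q$, and then the second gives $\mu^2+\mu-1=0$.

However, $X^2+X-1$ has no root in $\F_q$. Its roots are $\zeta+\zeta^{-1}$ and $\zeta^2+\zeta^{-2}$, where $\zeta$ is a primitive fifth root of unity. They are distinct, since the discriminant $5$ is nonzero in $\F_q$, and the map $z\mapsto z^q$ exchanges them, since $q\equiv\pm2\pmod5$.
\end{proof}

The next lemma takes the place of the classification of maximum scattered subspaces.

\begin{lemma}\label{Lem:Radical}
Let $m$ be odd and let $W\le\F_{q^m}^2$ be scattered of dimension $m$. For every $a\in\F_{q^m}^*$, the radical $R_a$ of the restriction of $\beta_a$ to $W$ has dimension $1$.
\end{lemma}

\begin{proof}
Fix $w\in W\setminus\{0\}$. The $\F_q$-linear map $W\to\F_{q^m}$, $v\mapsto\det(w,v)$, has kernel $W\cap\langle w\rangle_{\F_{q^m}}$, which has dimension $1$ because $W$ is scattered. Its image is therefore a hyperplane of $\F_{q^m}$. We have $w\in R_a$ exactly when $z\mapsto\Tr(az)$ vanishes on this hyperplane, and by (F2) this happens for exactly $q-1$ values of $a\in\F_{q^m}^*$. Counting the pairs $(a,w)$ with $w\in R_a\setminus\{0\}$ in two ways gives
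$$\sum_{a\in\F_{q^m}^*}(|R_a|-1)=(q^m-1)(q-1).$$
The sum has $q^m-1$ terms, and each is at least $q-1$ by (F3). Hence each equals $q-1$.
\end{proof}

\begin{proposition}\label{Prop:Criterion}
Let $m\ge5$ be odd and let $U\le\F_{q^m}^2$ be scattered of dimension $m-1$. If $U$ is totally isotropic for $\beta_a$, for some $a\in\F_{q^m}^*$, then $U$ is maximally scattered.
\end{proposition}

\begin{proof}
Otherwise there is $v\notin U$ such that $W:=U\oplus\langle v\rangle_{\F_q}$ is scattered, of dimension $m$. The subspace $\{u\in U:\beta_a(u,v)=0\}$ is orthogonal to both $U$ and $v$, so it lies in the radical $R_a$ of $\beta_a$ on $W$. Its dimension is at least $m-2\ge3$, contradicting Lemma \ref{Lem:Radical}.
\end{proof}

Only one trace computation remains.

\begin{thm}\label{MainTh}
Let $q\equiv\pm2\pmod5$; this includes $q=3^{2h+1}$ for every $h\ge0$. Then
$$U_1=\{(x,\,x^q+x^{q^4}) : \Tr_{q^5/q}(x)=0\}\le\F_{q^5}^2$$
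is maximally scattered of dimension $4$. Equivalently, $\C_{U_1}$ is a non-extendable $[4,2,3]_{q^5/q}$ MRD code.
\end{thm}

\begin{proof}
Note that $3^{2h+1}\equiv3(-1)^h\equiv\pm2\pmod5$. By Proposition \ref{Prop:Scattered}, $U_1$ is scattered of dimension $4$. For $u=(x,x^q+x^{q^4})$ and $v=(y,y^q+y^{q^4})$, fact (F1) gives
$$\beta_1(u,v)=\Tr(xy^q-x^qy)+\Tr(xy^{q^4}-x^{q^4}y)=\Tr(xy^q-x^qy)+\Tr(x^qy-xy^q)=0.$$
So $U_1$ is totally isotropic for $\beta_1$, and Proposition \ref{Prop:Criterion} applies with $m=5$.
\end{proof}

\section{Further families of non-extendable MRD codes}\label{Sec:Further}

Open problem (ii) of \cite[Section 5]{BGMN} asks whether the codes of the subspaces $U_\delta$ with $\NN(\delta)=1$ are non-extendable whenever they are MRD, at least for odd $m$. These subspaces are defined there for $m=5$. With the natural definition for general $m$, the answer is yes for all odd $m\ge5$.

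\begin{thm}\label{Th:Odd}
Let $m\ge5$ be odd, let $\delta\in\F_{q^m}$ with $\NN(\delta)=1$, and let $\mX$ be an $\F_q$-hyperplane of $\F_{q^m}$. If
$$U_\delta(\mX):=\{(x,\,x^q+\delta x^{q^{m-1}}) : x\in\mX\}$$
is scattered, then it is maximally scattered.
\end{thm}

\begin{proof}
Since $\NN(\delta^q)=1$, Hilbert's Theorem 90 gives $a\in\F_{q^m}^*$ with $\delta^q=a/a^q$, that is, $(a\delta)^q=a$. If $u,v\in U_\delta(\mX)$ have first coordinates $x,y$, then by (F1)
\begin{align*}
\beta_a(u,v)&=\Tr\big(a(xy^q-x^qy)\big)+\Tr\big(a\delta(xy^{q^{m-1}}-x^{q^{m-1}}y)\big)\\
&=\Tr\big((a-(a\delta)^q)(xy^q-x^qy)\big)=0.
\end{align*}
Now apply Proposition \ref{Prop:Criterion}.
\end{proof}

For $m=5$, Proposition \ref{Prop:Criterion} also gives examples with no condition on $q$.

\begin{thm}\label{Th:AllQ}
For every prime power $q$ there is a maximally scattered subspace of $\F_{q^5}^2$ of dimension $4$, and hence a non-extendable $[4,2,3]_{q^5/q}$ MRD code.
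\end{thm}

\begin{proof}
Choose $\omega\in\F_{q^2}\setminus\F_q$ and write $\omega^2=\alpha+\gamma\omega$ with $\alpha,\gamma\in\F_q$. Identify $\F_{q^5}^2$ with $\F_{q^{10}}$ by $(r,s)\mapsto r+s\omega$. For $\theta=r+s\omega\in\F_{q^{10}}\setminus\F_{q^2}$, put $V_\theta:=\F_{q^2}+\F_{q^2}\theta$. This space has the $\F_q$-basis
$$1=(1,0),\qquad\omega=(0,1),\qquad\theta=(r,s),\qquad\omega\theta=(\alpha s,\,r+\gamma s).$$
The determinant of any two of these vectors lies in $\langle1,r,s,\det(\theta,\omega\theta)\rangle_{\F_q}$, a proper subspace of $\F_{q^5}$. By (F2), $V_\theta$ is totally isotropic for some $\beta_a$. By Proposition \ref{Prop:Criterion}, it suffices to find $\theta$ such that $V_\theta$ is scattered.

Put $\Lambda:=\F_{q^5}\setminus\F_q$. If $V_\theta$ is not scattered, it contains $u$ and $\lambda u$ for some $u\ne0$ and $\lambda\in\Lambda$. As $\lambda\notin\F_{q^2}$, these two elements form an $\F_{q^2}$-basis of $V_\theta$. Writing $\theta$ and $1$ in this basis and dividing, we get $\theta=g(\lambda)$ for a fractional linear map $g\in\PGL(2,q^2)$. The subgroup $\PGL(2,q)$ preserves $\Lambda$ and has index $q(q^2+1)$. So the number of such $\theta$ is at most
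$$q(q^2+1)(q^5-q)=q^2(q^2+1)(q^4-1)<q^2(q^4+1)(q^4-1)=|\F_{q^{10}}\setminus\F_{q^2}|.$$
Hence some $V_\theta$ is scattered.
\end{proof}

\section{Concluding remarks and open problems}

The reason $U_1$ cannot be extended is that the determinants $\det(u,v)$, with $u,v\in U_1$, do not span $\F_{q^5}$ over $\F_q$. For odd $m\ge5$, no hyperplane of a maximum scattered subspace of $\F_{q^m}^2$ has the corresponding property. We leave two questions open.
\begin{enumerate}[(i)]
\item For which odd $m\ge7$ and which $q$ does $\F_{q^m}^2$ contain a scattered subspace of dimension $m-1$ that is totally isotropic for some $\beta_a$? Theorem \ref{Th:Odd} does not assert that such subspaces exist.
\item Does Proposition \ref{Prop:Criterion} hold for even $m\ge6$? It fails for $m=4$. Indeed, the determinants on a hyperplane of the scattered subspace $\{(x,x^q):x\in\F_{q^4}\}$ span a space of dimension at most $\binom32=3$, so that hyperplane is totally isotropic for some $\beta_a$.
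\end{enumerate}

\end{document}
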